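\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega_{mix}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}

\title{A short construction of mixing solutions for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Castro, C\'ordoba and Faraco that fully unstable Muskat data of class $H^5$ admit infinitely many mixing solutions. The equation for the center of the mixing zone is mollified at a scale which is a power of time, and is then solved by the contraction principle. The proof applies to every bounded $C^{1,\alpha}$ interface.
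\end{abstract}

\section{Introduction and main theorem}

Consider an incompressible fluid of variable density that moves through a porous medium under gravity. With all physical constants equal to one, its density $\rho$, velocity $u$ and pressure $p$ obey the IPM system
\begin{equation}\label{ipm}
\pa_t\rho+u\cdot\nabla\rho=0,\qquad \nabla\cdot u=0,\qquad u=-\nabla p-\rho e_2\qquad\text{in }\R^2 .
\end{equation}
In the Muskat problem the initial density takes two constant values,
\begin{equation}\label{data}
\rho_0(x)=\rho^+\ \text{ if }x_2<f_0(x_1),\qquad \rho_0(x)=\rho^-\ \text{ if }x_2>f_0(x_1).
\end{equation}
While the two fluids remain separated by a graph, this graph evolves by
\begin{equation}\label{muskat}
\pa_tf(s)=\frac{\rho^+-\rho^-}{2\pi}\,P.V.\!\int_\R\frac{y\,(f'(s)-f'(s-y))}{y^2+(f(s)-f(s-y))^2}\,dy .
\end{equation}
In the fully unstable regime $\rho^+<\rho^-$ the heavier fluid lies on top, and \eqref{muskat} is ill-posed in Sobolev spaces \cite{CG}. Castro, C\'ordoba and Faraco \cite[Theorem 1.1]{CCF} proved that, for $f_0\in H^5$, the system \eqref{ipm} nevertheless has infinitely many weak solutions in which the fluids mix in a growing zone around the interface (Definition \ref{mixing} below). We prove their theorem under a weaker hypothesis.

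\begin{thm}\label{main}
Let $\rho^+<\rho^-$ and $0<\alpha<1$. Suppose that $f_0$ and $f_0'$ are bounded and that $f_0'$ is $\alpha$-H\"older continuous on $\R$. Then, for some $T>0$, the IPM system has infinitely many mixing solutions on $[0,T]$ with initial density \eqref{data}. In particular, this holds for every $f_0\in H^5(\R)$.
\end{thm}

\begin{rem}
If $(\rho,u)$ solves \eqref{ipm}, so does $(a\rho(x,at)+b,\,au(x,at))$ for $a>0$, $b\in\R$. We therefore assume from now on that $\rho^\pm=\mp1$. The mixing zone can then be taken of the form $|x_2-f(x_1,t)|<ct$ for any constant $c\in(0,2)$, with $T$ depending on $c$. As in \cite{CCF}, the coarse-grained density is linear across the zone. Variable speeds $c$, which are studied in \cite{CCF,ACF,NS}, are not needed for the theorem and are not treated here.
\end{rem}

The proof has two steps, as in the earlier work. The first is an h-principle, which turns a subsolution into infinitely many solutions. It rests on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}, which was adapted to IPM in \cite{CFG}. Sz\'ekelyhidi \cite{Sz} computed the relaxation of IPM, proved the h-principle and settled the flat case, recovering the profile found by Otto \cite{Otto}. The mixing property was added in \cite{CCF} and refined in \cite{CFM1}.

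The second step, which contains the difficulty, is to find a subsolution. In \cite{CCF} the center $f$ of the mixing zone, called the pseudointerface, solves $\pa_tf=\M(t,f)$, where $\M$ is an average of the operator in \eqref{muskat} across the zone. Solving this equation takes a quasilinearization and a semiclassical calculus for rough symbols. F\"orster and Sz\'ekelyhidi \cite{FS} observed that an approximate solution is enough, provided that the error is small and has a primitive of size $o(t)$. They used piecewise constant densities and a Taylor polynomial of degree two in time. Their proof, and its later version by Noisette and Sz\'ekelyhidi \cite{NS}, are the simplest that we know of. They need higher order weighted Schauder estimates and an expansion in time of the singular integrals. They also assume $C^{3,\alpha}$ data with a pointwise rate of decay, a class that does not contain $H^5$. Expansions in time are used as well for partially unstable interfaces \cite{CFM2} and for $H^5$ interfaces with a viscosity jump \cite{LM}.

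We keep the linear profile and the operator $\M$ of \cite{CCF}, and we use the observation of \cite{FS}. The new step is to define the pseudointerface by
\begin{equation}\label{pseudo}
\pa_tf=\phi_{\ell(t)}*\M(t,f),\qquad f(\cdot,0)=f_0,
\end{equation}
where $\phi_\ell$ is a mollifier at scale $\ell$. A direct estimate shows that $\M$ is locally Lipschitz from $C^{1,\alpha}$ to $C^\beta$ for $\beta<\alpha$. This has two consequences:
\begin{itemize}
\item the right-hand side of \eqref{pseudo} is locally Lipschitz in $C^{1,\alpha}$, with constant $O(\ell^{\beta-\alpha-1})$;
\item the error $\M-\phi_\ell*\M$ has a primitive of size $O(\ell^{1+\beta})$.
\end{itemize}
If $\beta>\alpha/2$, a suitable power $\ell=t^\gamma$ makes the first quantity integrable in time and the second one $o(t)$. Then \eqref{pseudo} is an ordinary differential equation in a Banach space, and its solution gives a subsolution. No energy estimate or expansion in time is needed, and $\M$ is never differentiated. Smoothing at a time-dependent scale to offset a loss of derivatives goes back to Nash \cite{Nash}. We have not seen it used to construct subsolutions.

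Section \ref{concepts} contains the definitions. Section \ref{hprinciple} proves the h-principle. That result is not new, and a reader who accepts it may go directly to Section \ref{construction}, where the subsolution is built. The two lemmas on the velocity are proved in the appendix.

\subsection{Notation}
We write $e_2=(0,1)$, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\pa_2,\pa_1)$. For functions of $s\in\R$, a prime denotes $\pa_s$, and $\delta_yg(s)=g(s)-g(s-y)$. The norms of $C^\beta$ and $C^{1,\alpha}$ are
\[
\|v\|_\beta=\|v\|_\infty+[v]_\beta,\qquad [v]_\beta=\sup_{y\ne0}|y|^{-\beta}\|\delta_yv\|_\infty,\qquad \|g\|_{1,\alpha}=\|g\|_\infty+\|g'\|_\alpha .
\]
Note that $\|vw\|_\beta\le\|v\|_\beta\|w\|_\beta$, and that $H^5\subset C^{1,1/2}$. Principal values are taken at infinity.

\section{Mixing solutions and subsolutions}\label{concepts}

The last two equations of \eqref{ipm} are expressed through the Biot--Savart operator
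\[
\BS\varphi(x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\varphi(y)\,dy .
\]
All our densities are bounded and equal to $\sign x_2$ outside a horizontal strip. If $\varphi\in C_c^\infty(\R^2)$, then $\BS(\pa_1\varphi)$ is smooth and $O(|x|^{-2})$, so it is integrable on such a strip. Thus $u=\BS(-\pa_1\rho)$ has the distributional meaning
\begin{equation}\label{bs}
\int u\,\varphi\,dx=\int(\rho-\sign x_2)\,\BS(-\pa_1\varphi)\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^2).
\end{equation}
It implies $\nabla\cdot u=0$ and $\nabla^\perp\cdot u=-\pa_1\rho$. For a sharp interface it gives the usual principal value integral, see \eqref{cauchy}. For functions of $(x,t)$ we require \eqref{bs} for almost every $t$ or, equivalently, after integration against test functions of $t$.

The next two definitions are those of \cite{CCF}.

\begin{defi}
A pair $(\rho,u)\in L^\infty(\R^2\times(0,T))$ is a \emph{weak solution} with initial density $\rho_0$ if $u=\BS(-\pa_1\rho)$ and, with $m=\rho u$,
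\begin{equation}\label{mass}
\int_0^T\!\!\int_{\R^2}(\rho\,\pa_t\varphi+m\cdot\nabla\varphi)\,dx\,dt+\int_{\R^2}\rho_0\,\varphi(\cdot,0)\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\R^2\times[0,T)).
\end{equation}
\end{defi}

\begin{defi}\label{mixing}
A weak solution is a \emph{mixing solution} if for each $t$ there are open, simply connected sets $\Omega^\pm(t)$, $\Om(t)$, with $\overline{\Omega^+(t)}\cup\overline{\Omega^-(t)}\cup\Om(t)=\R^2$, that have the following properties. Let $\Omega^\pm,\Om\subset\R^2\times(0,T)$ be the sets with these time slices. Then $\rho=\mp1$ a.e.\ in $\Omega^\pm$, $|\rho|=1$ a.e.\ in $\Om$, and
\[
\int_B(1-\rho)\,dx\,dt\ \int_B(1+\rho)\,dx\,dt\neq0\qquad\text{for every space-time ball }B\subset\Om .
\]
\end{defi}

Our domains will be
\begin{equation}\label{domains}
\Om(t)=\{|x_2-f(x_1,t)|<ct\},\qquad \Omega^\pm(t)=\{\pm(x_2-f(x_1,t))<-ct\},
\end{equation}
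with $c>0$ and $f$ bounded and continuous. They have the required topological properties, the mixing zone being empty at $t=0$. The relaxation found in \cite{Sz} is described by the open disc
\[
D=\{q\in\R^2:\ |q+\tfrac12e_2|<\tfrac12\}=\{q\in\R^2:\ q\cdot(q+e_2)<0\}.
\]

\begin{defi}\label{subsolution}
A triple $z=(\rho,u,m)\in L^\infty(\R^2\times(0,T);\R^5)$ is a \emph{subsolution} with domains \eqref{domains} if
\begin{itemize}
\item[(i)] $u=\BS(-\pa_1\rho)$ and \eqref{mass} holds;
\item[(ii)] $\rho=\mp1$ and $m=\rho u$ in $\Omega^\pm$;
\item[(iii)] in $\Om$ the triple is continuous, $|\rho|<1$, and $m=\rho u+(1-\rho^2)q$ with $q\in D$.
\end{itemize}
\end{defi}

\section{H-principle: from subsolutions to mixing solutions}\label{hprinciple}

\begin{thm}\label{hp}
Let $(\bar\rho,\bar u,\bar m)$ be a subsolution. There are infinitely many mixing solutions with the same initial density and the same domains, and $\bar\rho$ is a weak$*$ limit of their densities.
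\end{thm}

The potentials, the two kinds of waves and the Baire argument below come from \cite{DS,CFG,Sz}, and the treatment of the mixing property comes from \cite{CCF}. We replace the bounded hull of \cite{Sz} by a set that is quicker to handle.

For a state $(\rho,u,m)\in\R^5$ with $|\rho|<1$, put
\[
q=\frac{m-\rho u}{1-\rho^2},\qquad Q(\rho,u)=u\cdot(u+\rho e_2),\qquad Q_\pm=Q(\rho,u)+(\pm1-\rho)\big(q\cdot(2u+\rho e_2)+u_2\big).
\]
Let $U$ be the open set where $|\rho|<1$, $q\in D$ and $Q_\pm<L$. Since $\bar u$ is bounded, we can fix $L$ so that $\bar z=(\bar\rho,\bar u,\bar m)$ maps $\Om$ into $U$. The set $U$ is bounded, because $|u|^2-|u|\le Q=\frac{1+\rho}2Q_++\frac{1-\rho}2Q_-<L$.

A \emph{perturbation} in an open set $\mathcal O\subset\R^3$ is a triple
\[
(\Delta\Phi,\ -\nabla^\perp\pa_1\Phi,\ -\nabla\pa_t\Phi+\nabla^\perp\Psi),\qquad \Phi,\Psi\in C_c^\infty(\mathcal O).
\]
Perturbations have mean zero, and their translates and dilates in $(x,t)$ are again perturbations. Adding a perturbation in $\Om$ preserves (i) and (ii) of Definition \ref{subsolution}, since $\Delta\BS\varphi=\nabla^\perp\varphi$.

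Let $\zeta=(1,q_*,n)$ or $\zeta=(0,0,n)$, with $q_*\in\pa D$ and $n\in\R^2$. Let $\chi$ be smooth and $1$-periodic with mean zero, and let $\eta\in C_c^\infty(\mathcal O)$. Then there are a nonzero linear function $\vartheta(x,t)$ and perturbations in $\mathcal O$ of the form
\begin{equation}\label{wave}
\eta\,\chi(k\vartheta)\,\zeta+O(1/k),\qquad k\to\infty,
\end{equation}
whose remainder vanishes on open sets where $\eta$ is constant. Indeed, take $S$ periodic with $S''=\chi$. In the first case write $q_*=-\xi_1\xi^\perp$ with $|\xi|=1$, and $n=-\omega\xi+b\xi^\perp$. Then set
\[
\vartheta=\xi\cdot x+\omega t,\qquad \Phi=k^{-2}\eta\,S(k\vartheta),\qquad \Psi=b\,k^{-1}\eta\,S'(k\vartheta).
\]
In the second case write $n=b\xi^\perp$, and take $\omega=0$, $\Phi=0$ and the same $\Psi$.

\begin{lemma}\label{constant}
For each constant state $z=(\rho,u,m)\in U$ there is a perturbation $w=(\tilde\rho,\tilde u,\tilde m)$ in the open unit cube such that $z+w\in U$ everywhere and $\int\tilde\rho^2\ge\frac1{32}(1-|\rho|)^2$.
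\end{lemma}

\begin{proof}
Take a chord of $D$ through $q$ orthogonal to $2u+\rho e_2$ (any chord, if this vector is zero). Let $q_*$ be an endpoint nearest to $q$, and set
\[
\zeta_1=(0,0,(1-\rho^2)(q_*-q)),\qquad \zeta_2=(1,q_*,u-\rho q_*).
\]
For fixed $\rho$ and $u$, the functions $Q_\pm$ are constant on the chord. Hence $z+\theta\zeta_1\in U$ for $|\theta|<1$.

Now let $|\tau|\le\frac12(1-|\rho|)$. A direct computation shows that the $q$ of the state $z+\theta\zeta_1+\tau\zeta_2$ is
\[
q_*+(1-\theta)\,\frac{1-\rho^2}{1-(\rho+\tau)^2}\,(q-q_*),
\]
which lies in $D$ for $\theta<1$ close to $1$. For $\theta=1$ it equals $q_*$. Since $q_*\cdot(q_*+e_2)=0$, we then have $Q_\pm=Q(\pm1,u+(\pm1-\rho)q_*)$ for all these $\tau$. This is independent of $\tau$, and so it equals $Q_\pm(z)<L$. By continuity we can fix $\theta\in(0,1)$ such that $z+\theta\zeta_1+\tau\zeta_2\in U$ whenever $|\tau|\le\frac12(1-|\rho|)$.

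We add two waves \eqref{wave}, each with $0\le\eta\le1$ and $k$ large. For the first, take $\zeta=\theta\zeta_1$, a profile with $|\chi|\le1$ and $\chi=1$ on $[0,\frac13]$, and $\eta=1$ on a subcube of volume larger than $\frac34$. The result takes values in $U$, has density $\rho$, and equals $z+\theta\zeta_1$ on an open set $\mathcal O$ with $|\mathcal O|>\frac14$. For the second, take $\zeta=\zeta_2$, $\chi(\cdot)=\frac12(1-|\rho|)\sin(2\pi\,\cdot)$, and $\eta\in C_c^\infty(\mathcal O)$ with $\int\eta^2>\frac14$. The values stay in $U$, and $\int\tilde\rho^2\to\frac18(1-|\rho|)^2\int\eta^2$ as $k\to\infty$.
\end{proof}

Let $X_0$ be the set of sums $\bar z+w$ that map $\Om$ into $U$, where $w$ is a perturbation in $\Om$. For a ball $B\subset\Om$, let $J_B(z)=\int_B(1-\rho^2)$.

\begin{lemma}\label{gain}
For each $z\in X_0$ there are $z_k\in X_0$ with $z_k\wto z$ and
\[
\limsup_{k\to\infty}J_B(z_k)\le J_B(z)-\frac{J_B(z)^2}{512\,|B|}.
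\]
\end{lemma}

\begin{proof}
For $a\in B$, apply Lemma \ref{constant} to the state $z(a)$, and rescale the perturbation to a cube $\mathcal C$ centered at $a$. The values of $z(a)+w$ form a compact subset of $U$, and $z$ is continuous. So, for all small $\mathcal C$, we have $z+w\in U$ on $\mathcal C$ and $\int_{\mathcal C}\tilde\rho^2\ge\frac1{64}\int_{\mathcal C}(1-|\rho|)^2$. By Vitali's covering theorem, $B$ contains finitely many disjoint cubes of this kind, of diameter less than $1/k$, that carry at least half of $\int_B(1-|\rho|)^2$. Adding their perturbations to $z$ gives $z_k\in X_0$.

The differences $z_k-z$ are uniformly bounded and have mean zero on each cube, so $z_k\wto z$. Therefore
\[
J_B(z)-J_B(z_k)+o(1)=\int_B(\rho_k-\rho)^2\ge\frac1{128}\int_B(1-|\rho|)^2\ge\frac{J_B(z)^2}{512\,|B|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hp}]
The set $X_0$ is bounded in $L^\infty$, so its weak$*$ closure $X$ is compact and metrizable. The elements of $X$ satisfy $|\rho|\le1$, as well as (i) and (ii) of Definition \ref{subsolution}.

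The functional $J_B$ is upper semicontinuous on $X$, so each set $\{J_B<1/j\}$ is open. It is also dense. Indeed, let $I$ be the infimum of $J_B$ over the points of $X_0$ in a nonempty open subset of $X$. Lemma \ref{gain} gives $I\le I-I^2/(512|B|)$, and so $I=0$. The sets $\{\int_B(1\pm\rho)>0\}$ are open too, and they are dense because they contain $X_0$. By Baire's theorem, the intersection of all these sets, over $j\in\mathbb N$ and the balls $B\subset\Om$ with rational center and radius, is dense in $X$.

Let $z$ belong to this intersection. Then $|\rho|=1$ a.e., and the mixing property holds in every ball of $\Om$. Take $z_k\in X_0$ with $z_k\wto z$. Since $|\rho_k|\le1=|\rho|$, we have $\rho_k\to\rho$ in $L^2_{loc}$, and hence $\rho_ku_k\wto\rho u$. Also $|m_k-\rho_ku_k|\le1-\rho_k^2\to0$ in $L^1_{loc}$. Thus $m=\rho u$, and $(\rho,u)$ is a mixing solution.

By density, $\bar\rho$ is a weak$*$ limit of the densities of such solutions. It is not one of them, since $|\bar\rho|<1$ in $\Om$. Hence there are infinitely many.
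\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $c\in(0,2)$. Theorems \ref{existence} and \ref{sub} below provide a subsolution with initial density \eqref{data}. Apply Theorem \ref{hp} to it.
\end{proof}

\section{Construction of the subsolution}\label{construction}

Fix $c\in(0,2)$, and set
\[
\beta=\frac{3\alpha}4,\qquad \ell(t)=t^{2/(2+\alpha)},\qquad \sigma=\frac{\alpha}{4+2\alpha}.
\]
These exponents are chosen so that
\begin{equation}\label{exponents}
\ell^{\beta-\alpha-1}=t^{\sigma-1},\qquad \ell^{1+\beta}=t^{1+\sigma},\qquad \ell^\beta=t^{3\sigma}.
\end{equation}
Let $\phi\in C_c^\infty(-1,1)$ be even with $\int\phi=1$, and let $\phi_\ell=\ell^{-1}\phi(\cdot/\ell)$.

For $g\in C^{1,\alpha}$ and $h\in\R$, define
\begin{equation}\label{W}
W_h[g](s)=-\frac1\pi\,P.V.\!\int_\R\frac{\delta_yg'(s)}{y+i(\delta_yg(s)+h)}\,dy .
\end{equation}
Thus $\re W_0[f]$ is the right-hand side of \eqref{muskat}. The following two lemmas, proved in the appendix, contain all that we need to know about the velocity.

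\begin{lemma}\label{estimates}
If $\|g\|_{1,\alpha},\|\tilde g\|_{1,\alpha},|h|,|\tilde h|\le R$, then, with $C=C(\alpha,R)$,
\begin{gather}
\|W_h[g]\|_\beta\le C,\qquad \|W_h[g]-W_h[\tilde g]\|_\beta\le C\|g-\tilde g\|_{1,\alpha},\label{lip}\\
\|W_h[g]-W_{\tilde h}[g]\|_\infty\le C|h-\tilde h|^\alpha.\label{hol}
\end{gather}
\end{lemma}

\begin{lemma}\label{velocity}
If $\|g\|_{1,\alpha}\le R$, the velocity $u=\BS(-\pa_1\sign(x_2-g(x_1)))$ satisfies $\|u\|_\infty\le C(\alpha,R)$. At the point $(s,g(s)+h)$, with $h\ne0$,
\begin{equation}\label{formula}
(1+ig'(s))(u_1-iu_2)=-g'(s)\sign h-iW_h[g](s).
\end{equation}
\end{lemma}

The averaged operator is
\[
\M(t,g)=\frac14\int_{-1}^1\int_{-1}^1\re W_{ct(\lambda-\mu)}[g]\,d\mu\,d\lambda .
\]
We shall apply the lemmas with $R=\|f_0\|_{1,\alpha}+4$ and $t\le1$. In the rest of this section, $C$ depends only on $\alpha$, $R$, $c$ and $\phi$.

\begin{thm}\label{existence}
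For some $T\in(0,1]$, equation \eqref{pseudo} has a solution $f\in C([0,T];C^{1,\alpha})\cap C^1((0,T];C^{1,\alpha})$ with $\|f(t)-f_0\|_{1,\alpha}\le1$.
\end{thm}

In Part 1 we build the subsolution from $f$, and in Part 2 we prove Theorem \ref{existence}.

\subsection{Part 1. From the pseudointerface to the subsolution}

\begin{thm}\label{sub}
Let $f$ be as in Theorem \ref{existence}. After decreasing $T$ if necessary, there is a subsolution with initial density \eqref{data} and domains \eqref{domains}.
\end{thm}

\begin{proof}
For $t>0$ we use the coordinates $(s,\lambda)$ given by $x=(s,f(s,t)+ct\lambda)$, in which the mixing zone is $|\lambda|<1$.

\emph{The density and the velocity.} Set
\[
\rho=\frac12\int_{-1}^1\sign(x_2-f(x_1,t)-ct\mu)\,d\mu,\qquad u=\BS(-\pa_1\rho).
\]
Then $\rho=\lambda$ in $\Om$ and $\rho=\mp1$ in $\Omega^\pm$. The density is locally Lipschitz for $t>0$, and it tends to $\rho_0$ a.e.\ as $t\to0$. Apply Lemma \ref{velocity} to $g=f+ct\mu$ and average in $\mu$. This shows that $u$ is bounded and that
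\[
(1+if')(u_1-iu_2)=-f'\rho-\frac i2\int_{-1}^1W_{ct(\lambda-\mu)}[f]\,d\mu .
\]
By Lemma \ref{estimates}, $u$ is continuous in $\Om$. Taking imaginary parts, we get
\[
V(s,\lambda,t):=u\cdot(-f',1)=\frac12\int_{-1}^1\re W_{ct(\lambda-\mu)}[f]\,d\mu .
\]
The mean of $V$ over $\lambda\in(-1,1)$ is $M:=\M(t,f(t))$, and Lemma \ref{estimates} gives
\begin{equation}\label{VM}
\|M\|_\beta\le C,\qquad |V-M|\le Ct^\alpha\quad\text{for }|\lambda|\le1 .
\end{equation}
Since $u$ is divergence free, we have, in the sense of distributions for $t>0$,
\begin{equation}\label{transport}
\pa_t\rho+\nabla\cdot(\rho u)=\frac{V-\pa_tf-c\lambda}{ct}\ \mathbf 1_{\Om}.
\end{equation}

\emph{The error.} The function $\kappa(s)=\mathbf 1_{\{s>0\}}-\int_{-\infty}^s\phi$ is bounded, odd and supported in $[-1,1]$. Let $E=\kappa(\cdot/\ell)*M$, with $\ell=\ell(t)$. By \eqref{pseudo},
\[
\pa_sE=M-\phi_\ell*M=M-\pa_tf .
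\]
Both $E$ and $\pa_sE$ are continuous for $t>0$. Since $\int\kappa=0$ and $\int\phi=1$, the bound on $\|M\|_\beta$ and \eqref{exponents} give
\begin{equation}\label{E}
|E|\le C\ell^{1+\beta}=Ct^{1+\sigma},\qquad |\pa_sE|\le C\ell^\beta\le Ct^\sigma .
\end{equation}

\emph{The flux.} In $\Om$ define
\begin{equation}\label{q}
r=V-M+\frac{3\lambda^2-1}2\,\pa_sE,\qquad
q=-\frac c2\,e_2-\frac{3E}{2ct}\,(1,f')-\frac{e_2}{1-\lambda^2}\int_{-1}^\lambda r(s,\mu,t)\,d\mu .
\end{equation}
Set $m=\rho u+(1-\lambda^2)q$ in $\Om$, and $m=\rho u$ elsewhere. We have $\int_{-1}^1r\,d\lambda=0$, and $|r|\le Ct^\sigma$ by \eqref{VM} and \eqref{E}. Hence
\[
\Big|\int_{-1}^\lambda r\,d\mu\Big|\le Ct^\sigma(1-|\lambda|),\qquad\text{and so}\qquad \Big|q+\frac c2\,e_2\Big|\le Ct^\sigma .
\]
The point $-\frac c2e_2$ lies in $D$, because $0<c<2$. Therefore $q\in D$ throughout $\Om$ if $T$ is small. As $q$ is continuous in $\Om$, conditions (ii) and (iii) of Definition \ref{subsolution} hold.

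It remains to check \eqref{mass}. On test functions, $(1,f')\cdot\nabla=\pa_s$ and $\pa_2=(ct)^{-1}\pa_\lambda$, and the Jacobian $ct$ of our coordinates does not depend on $(s,\lambda)$. So a field $a\,(1,f')+b\,e_2$ has distributional divergence $\pa_sa+(ct)^{-1}\pa_\lambda b$. The field $(1-\lambda^2)q$ vanishes at $\lambda=\pm1$, so its extension by zero produces no boundary term. Thus
\[
\nabla\cdot(m-\rho u)=-\frac1{ct}\Big(-c\lambda+\frac32(1-\lambda^2)\pa_sE+r\Big)\mathbf 1_{\Om}
=-\frac{V-M+\pa_sE-c\lambda}{ct}\ \mathbf 1_{\Om}.
\]
Since $M-\pa_sE=\pa_tf$, this cancels the right-hand side of \eqref{transport}. Hence $\pa_t\rho+\nabla\cdot m=0$ for $t>0$. Finally, $\rho$ and $m$ are bounded and $\rho(t)\to\rho_0$ a.e., which yields \eqref{mass}.
\end{proof}

\subsection{Part 2. Existence of the pseudointerface}

A linear model explains why \eqref{pseudo} is well-posed. At the flat interface, \eqref{muskat} linearizes to $\pa_t\hat f=|\xi|\hat f$. Suppose that the right-hand side is cut off to $|\xi|\le t^{-\gamma}$, with $0<\gamma<1$. A mode with $|\xi|\ge1$ then grows only until the time $|\xi|^{-1/\gamma}$, and it is amplified by the factor $\exp(|\xi|^{1-1/\gamma})\le e$. No regularity is lost.

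\begin{proof}[Proof of Theorem \ref{existence}]
Let $\ell\le1$ and $v\in C^\beta$. Since $\phi'$ and $\phi''$ have mean zero, $\|\pa_s^j(\phi_\ell*v)\|_\infty\le C\ell^{\beta-j}[v]_\beta$ for $j=1,2$. Using $[w]_\alpha\le2\|w\|_\infty^{1-\alpha}\|w'\|_\infty^\alpha$, we obtain
\[
\|\phi_\ell*v\|_{1,\alpha}\le C\ell^{\beta-\alpha-1}\|v\|_\beta .
\]
Let $F(t,g)=\phi_{\ell(t)}*\M(t,g)$. For $0<t\le1$ and $g,\tilde g$ in the closed unit ball of $C^{1,\alpha}$ around $f_0$, \eqref{lip} and \eqref{exponents} now give
\[
\|F(t,g)\|_{1,\alpha}\le Ct^{\sigma-1},\qquad \|F(t,g)-F(t,\tilde g)\|_{1,\alpha}\le Ct^{\sigma-1}\|g-\tilde g\|_{1,\alpha}.
\]
Moreover, $F$ is continuous for $t>0$ with values in $C^{1,\alpha}$. This is because $\M$ is continuous with values in $L^\infty$ by Lemma \ref{estimates}, and $\ell\mapsto\phi_\ell$ is continuous with values in $W^{2,1}$.

Choose $T\le1$ with $CT^\sigma/\sigma\le\frac12$. Then
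\[
f\longmapsto f_0+\int_0^tF(\tau,f(\tau))\,d\tau
\]
maps the closed unit ball of $C([0,T];C^{1,\alpha})$ around $f_0$ into itself, and it is a contraction there. Its fixed point is the required solution.
\end{proof}

\appendix
\section{Appendix: the two lemmas on the velocity}

Estimates related to Lemma \ref{estimates} appear in \cite[Section 3]{FS} and \cite[Section 3]{NS}. The integration by parts at infinity and the proof of \eqref{hol} follow those papers. The bound \eqref{lip} is elementary because we can afford to take $\beta<\alpha$.

\begin{proof}[Proof of Lemma \ref{estimates}]
Let $\omega_1(y)=\min(|y|^{\alpha-\beta},1)$ and $\omega_2(y)=\min(1,|y|^{-1})$. For every $g\in C^{1,\alpha}$,
\begin{equation}\label{differences}
\|\delta_yg'\|_\beta\le C\omega_1(y)\|g\|_{1,\alpha},\qquad \|\delta_yg/y\|_\beta\le C\omega_2(y)\|g\|_{1,\alpha}.
\end{equation}
This is clear for $|y|\ge1$. For $|y|\le1$, the first bound follows from $|\delta_yg'|\le[g']_\alpha|y|^\alpha$ and
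\[
|\delta_yg'(s)-\delta_yg'(\tilde s)|\le2[g']_\alpha\min(|y|,|s-\tilde s|)^\alpha\le2[g']_\alpha|y|^{\alpha-\beta}|s-\tilde s|^\beta .
\]
The second holds because $\delta_yg/y$ is an average of translates of $g'$.

Write $a=(\delta_yg+h)/y$ and $N(a)=(1+ia)^{-1}-1$. Then
\begin{equation}\label{split}
-\pi W_h[g]=P.V.\!\int\delta_yg'\,\frac{dy}y+\int\delta_yg'\,N(a)\,\frac{dy}y .
\end{equation}
The first term is linear in $g$. On $|y|>1$, the contribution of $g'(s)$ cancels by symmetry, and we integrate the contribution of $g'(s-y)$ by parts. The first term becomes
\[
\int_{|y|<1}\delta_yg'(s)\,\frac{dy}y-g(s-1)-g(s+1)+\int_{|y|>1}g(s-y)\,\frac{dy}{y^2}.
\]
By \eqref{differences}, its $C^\beta$ norm is at most $C\|g\|_{1,\alpha}$.

For the second term, note that $h/y$ does not depend on $s$. So $[a]_\beta\le C$, and $\|(1+ia)^{-1}\|_\beta\le1+[a]_\beta\le C$. Also $\|a\|_\beta\le C/|y|$. Let $\tilde a=(\delta_y\tilde g+h)/y$. The identities
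\[
N(a)=\frac{-ia}{1+ia},\qquad N(a)-N(\tilde a)=\frac{i(\tilde a-a)}{(1+ia)(1+i\tilde a)}
\]
and \eqref{differences} give $\|N(a)\|_\beta\le C\omega_2$ and $\|N(a)-N(\tilde a)\|_\beta\le C\omega_2\|g-\tilde g\|_{1,\alpha}$. Consequently
\[
\|\delta_yg'\,N(a)-\delta_y\tilde g'\,N(\tilde a)\|_\beta\le C\,\omega_1(y)\,\omega_2(y)\,\|g-\tilde g\|_{1,\alpha}.
\]
Since $\omega_1\omega_2/|y|$ is integrable on $\R$, the Lipschitz bound in \eqref{lip} follows. Taking $\tilde g=0$ gives the other bound in \eqref{lip}.

Finally, $|N|\le1$ and $|N'|\le1$ on $\R$. By \eqref{split},
\[
|W_h[g]-W_{\tilde h}[g]|\le C\int_\R|y|^{\alpha-1}\min\Big(2,\frac{|h-\tilde h|}{|y|}\Big)\,dy=C|h-\tilde h|^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{velocity}]
Identify $x$ with $x_1+ix_2$, and let $\Gamma(\tau)=\tau+ig(\tau)$. The vorticity $-\pa_1\sign(x_2-g(x_1))$ is the measure $2g'(\tau)\,d\tau$ on the curve $\Gamma$. Integrate by parts in \eqref{bs} over $|x_1|<A$. The boundary terms are $O(1/A)$, so letting $A\to\infty$ we find, for $x$ off the curve,
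\begin{equation}\label{cauchy}
u_1-iu_2=\frac1{\pi i}\,P.V.\!\int_\R\frac{g'(\tau)}{x-\Gamma(\tau)}\,d\tau .
\end{equation}
Here both tails converge locally uniformly in $x$, as one sees by integrating by parts in $\tau$ and using that $g$ is bounded.

Let $x=\Gamma(s)+ih$. We have
\[
\Gamma'(s)\,g'(\tau)=g'(s)\,\Gamma'(\tau)-\big(g'(s)-g'(\tau)\big),\qquad P.V.\!\int_\R\frac{\Gamma'(\tau)}{x-\Gamma(\tau)}\,d\tau=-i\pi\sign h .
\]
The second identity holds because, as $\tau$ runs over $\R$, the argument of $x-\Gamma(\tau)$ goes from $0$ to $\pi\sign h$. Multiplying \eqref{cauchy} by $\Gamma'(s)$ and setting $\tau=s-y$ gives \eqref{formula}.

If $|x_2|\le R+1$, then $|h|\le2R+1$, and $u$ is bounded by \eqref{formula} and \eqref{lip}. If $|x_2|>R+1$, then \eqref{bs} gives $|u(x)|\le C\int_{|y_2|\le R}|x-y|^{-2}\,dy\le C$.
\end{proof}

\end{document}
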